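\documentclass[11pt]{article}

\usepackage{fullpage}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathtools,bm}
\usepackage{natbib}
\usepackage[hidelinks]{hyperref}

\newcommand{\mechWF}{\varphi^{\mathrm{WF}}}
\newcommand{\mechQP}{\varphi^{\mathrm{QP}}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cU}{\mathcal{U}}
\DeclareMathOperator{\EG}{EG}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\title{\bf Fractional Assignment with $\ell_1$ Preferences:\\ Short Proofs by Exchange}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We consider the division of $n$ objects among $n$ agents, each of whom wants a unit bundle close in $\ell_1$ distance to her ideal one.
Kawase, Suksompong, Sumita, and Yokoi proved that a water filling (WF) mechanism and a quadratic programming (QP) mechanism are both utilitarian-optimal, envy-free, and strategyproof, and treat equals equally.
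Their analysis of QP relies on Lagrange multipliers, parametric quadratic programming, and an auxiliary program for the derivative of the outcome.
We give a short, self-contained proof that needs none of these: envy-freeness and strategyproofness both follow from one elementary exchange lemma.
We also shorten the proofs that WF is group-strategyproof and that its egalitarian overlap welfare is at most twice that of QP, and we show that this factor of $2$ is tight.
\end{abstract}

\section{Introduction}
\label{sec:intro}

In the \emph{fractional assignment} problem, $n$ divisible objects are shared among $n$ agents so that every agent receives one unit in total.
An agent may want a mixture of objects, as when a worker would like to spread her week over several tasks.
She therefore names a \emph{target distribution}, and judges her share by its $\ell_1$ distance from that target.
The model is due to \citet{Ramezanian24}.

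\citet{KSSY26} showed that efficiency, fairness, and truthfulness are compatible in this model, by means of two mechanisms.
The \emph{water filling (WF)} mechanism hands out each object to the agents at a common speed.
The \emph{quadratic programming (QP)} mechanism minimizes the total disutility and breaks ties by the Euclidean norm.

The hardest part of their result is the strategyproofness of QP.
To prove it, they move an agent's report continuously from the truth to a lie, and invoke the theory of parametric quadratic programs to cut this path into pieces on which the outcome is affine.
On each piece, they use the Karush--Kuhn--Tucker (KKT) conditions to identify the derivative of the outcome as the solution of a second quadratic program, which they then analyze by a cycle argument.
Can one instead compare the truthful and the manipulated outcomes directly?

\subsection{Overview of Results}

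We show that one can.
Suppose that a lie changes the QP outcome from $X$ to $Y$ and benefits the liar.
Then $Y-X$ contains a cycle $E$ along which her true disutility falls at the fastest possible rate.
Her gain in passing from $X$ to $X+E$ thus covers any loss that her reported type suffers in passing from $Y$ to $Y-E$.
Every other term in the two objectives is a convex function of a single entry, and it is the same function at both profiles.
Hence the pair $(X+E,\,Y-E)$ is at least as good as the pair $(X,Y)$, which contradicts the uniqueness of the QP outcome.

We reprove all three theorems of \citet{KSSY26}, under the same numbers and at full strength, without relying on any of their lemmas.
\begin{itemize}
\item The three properties of WF (Theorem~\ref{thm:wf}) follow from a single observation about its columns.
\item The properties of QP (Theorem~\ref{thm:qp}) follow from the exchange above. This is our main contribution. The proof uses only Sections~\ref{sec:prelim} and~\ref{sec:qp}.
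\item The factor-$2$ bound on egalitarian overlap welfare (Theorem~\ref{thm:two}) follows from trades between two agents.
\end{itemize}
\citet{KSSY26} left open the best constant in the last bound, placing it between $7/6$ and $2$.
In Appendix~\ref{app:tight}, we show that it equals $2$.

\subsection{Related Work}

The closest work is that of \citet{KSSY26}, to whom both mechanisms and Theorems~\ref{thm:wf}--\ref{thm:two} are due.
We keep one idea from their strategyproofness proof, namely, to look for a cycle that takes from the manipulator an object she has too much of and gives her one that she lacks.
They find this cycle in the derivative of the outcome, whereas we find it in the difference of two outcomes.
We also retain their object-by-object accounting for WF and their counting scheme for Theorem~\ref{thm:two}.
Earlier, \citet{Ramezanian24} gave efficient, envy-free, and strategyproof mechanisms that do not treat equals equally.
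Those mechanisms and WF both ration over-demanded objects by the uniform rule of \citet{Sprumont91}.

Our tools are classical.
The decomposition of a circulation into cycles that agree with it in sign is textbook material \citep{AhujaMaOr93}, and cycle arguments underlie the comparative statics of convex-cost flows developed by \citet{GranotVe85}.
Moving two solutions toward each other by opposite steps is the basic exchange of discrete convex analysis \citep{Murota03}.

Welfare maximization with suitable tie-breaking is also known to be strategyproof in budget aggregation \citep{GoelKrSa19,FreemanPePe21} and in the allocation of indivisible goods under matroid-rank valuations \citep{BabaioffEzFe21,ViswanathanZi23}, where exchange arguments are likewise used.
We do not use any of these results.

\section{Preliminaries}
\label{sec:prelim}

\subsection{Model}

Let $N$ be the set of agents and $M$ the set of objects, with $|N|=|M|=n\ge2$, and let $\Delta$ be the set of probability vectors on $M$.
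A \emph{profile} $P=(\bm p_i)_{i\in N}\in\Delta^N$ lists the agents' targets.
An \emph{allocation} is a doubly stochastic matrix $X=(x_{ij})_{i\in N,\,j\in M}$, and $\cB$ is the set of allocations.
Agent $i$ receives the row $\bm x_i$, and her \emph{disutility} is $\|\bm x_i-\bm p_i\|_1$.
We write
\[
C_P(X)\coloneqq\sum_{i\in N}\|\bm x_i-\bm p_i\|_1
\qquad\text{and}\qquad
\|X\|_2^2\coloneqq\sum_{i\in N}\sum_{j\in M}x_{ij}^2 .
\]
Let $\cU(P)$ be the set of minimizers of $C_P$ over $\cB$.

A \emph{mechanism} $\psi\colon\Delta^N\to\cB$ has one of the following properties if the stated condition holds for every profile $P$, where $X=\psi(P)$.
\begin{itemize}
\item \emph{Utilitarian-optimality}: $X\in\cU(P)$. This implies Pareto efficiency.
\item \emph{Envy-freeness}: $\|\bm x_i-\bm p_i\|_1\le\|\bm x_r-\bm p_i\|_1$ for all $i,r\in N$.
\item \emph{Equal treatment of equals}: $\bm x_i=\bm x_r$ whenever $\bm p_i=\bm p_r$.
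\item \emph{Group-strategyproofness}: there are no coalition $S\subseteq N$ and profile $Q$ agreeing with $P$ outside $S$ such that $Y=\psi(Q)$ satisfies $\|\bm y_i-\bm p_i\|_1\le\|\bm x_i-\bm p_i\|_1$ for all $i\in S$, with at least one inequality strict.
\item \emph{Strategyproofness}: the previous condition holds for coalitions of size one.
\end{itemize}

\subsection{Basic Facts}

Disutility can be expressed through the \emph{overlap utility}: for $\bm x,\bm p\in\Delta$,
\[
u(\bm x,\bm p)\coloneqq\sum_{j\in M}\min\{x_j,p_j\}=1-\tfrac12\|\bm x-\bm p\|_1 .
\]

``Between'' always includes the endpoints, and is meant entrywise for matrices.
If $f$ is convex and the number $a+e$ lies between $a$ and $b$, then
\begin{equation}
f(a+e)+f(b-e)\le f(a)+f(b). \label{eq:convex}
\end{equation}
Indeed, $e=\lambda(b-a)$ for some $\lambda\in[0,1]$, so the two terms on the left are at most $(1-\lambda)f(a)+\lambda f(b)$ and $\lambda f(a)+(1-\lambda)f(b)$, respectively.

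\subsection{The Two Mechanisms}

We now recall the mechanisms of \citet{KSSY26}.
A row or column is \emph{full} if it sums to $1$.

\begin{definition}
The mechanism $\mechWF$ starts from the zero matrix.
In \emph{Phase~1}, all entries grow at unit speed, and entry $(i,j)$ stops once it equals $p_{ij}$ or column $j$ is full.
When all entries have stopped, \emph{Phase~2} begins: each entry grows at unit speed for as long as neither its row nor its column is full.
The final matrix is $\mechWF(P)$.
\end{definition}

No row or column sum ever exceeds $1$.
Hence some row is not full exactly when some column is not full, and the process ends at an allocation.

\begin{definition}
The mechanism $\mechQP$ returns the allocation in $\cU(P)$ that minimizes $\|X\|_2^2$.
\end{definition}

This minimizer exists and is unique, because $\cU(P)$ is nonempty, compact, and convex, and $\|X\|_2^2$ is strictly convex.

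\begin{proposition}\label{prop:ete}
Both mechanisms treat equals equally.
\end{proposition}

\begin{proof}
Let $\bm p_i=\bm p_r$.
Under WF, rows $i$ and $r$ evolve identically.
Under QP, interchanging these rows preserves both $C_P$ and the norm, so by uniqueness it preserves the outcome.
\end{proof}

\section{Properties of the WF Mechanism}
\label{sec:wf}

Our analysis of WF rests on the following observation.

\begin{lemma}\label{lem:column}
Let $X=\mechWF(P)$.
If $x_{ij}<p_{ij}$, then $x_{rj}=\min\{p_{rj},x_{ij}\}$ for all $r\in N$.
Consequently,
\begin{equation}
x_{ij}\ge\min\{p_{ij},x_{rj}\}\qquad\text{for all } i,r\in N \text{ and } j\in M. \label{eq:wf}
\end{equation}
\end{lemma}

\begin{proof}
If $x_{ij}<p_{ij}$, then entry $(i,j)$ stopped in Phase~1 because column $j$ became full, say at time~$t$.
At that time each entry $(r,j)$ equals $\min\{p_{rj},t\}$, and entry $(i,j)$ equals $t$.
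A full column never changes, which proves the first claim.
Thus either $x_{ij}\ge p_{ij}$ or $x_{ij}\ge x_{rj}$, which is \eqref{eq:wf}.
\end{proof}

\begin{theorem}\label{thm:wf}
WF satisfies utilitarian-optimality, envy-freeness, and group-strategyproofness.
\end{theorem}

\begin{proof}
Let $X=\mechWF(P)$.

\emph{Utilitarian-optimality.}
Call column $j$ of an allocation $Z$ \emph{one-sided} if $z_{ij}\le p_{ij}$ for all $i$, or $z_{ij}\ge p_{ij}$ for all $i$.
The triangle inequality gives $\sum_i|z_{ij}-p_{ij}|\ge|1-\sum_ip_{ij}|$, with equality exactly when the column is one-sided.
By Lemma~\ref{lem:column}, all columns of $X$ are one-sided, so $X\in\cU(P)$.

\emph{Envy-freeness.}
By \eqref{eq:wf}, we have $\min\{x_{ij},p_{ij}\}\ge\min\{x_{rj},p_{ij}\}$.
Summing over $j$ gives $u(\bm x_i,\bm p_i)\ge u(\bm x_r,\bm p_i)$.

\emph{Group-strategyproofness.}
Let $Q$ agree with $P$ outside $S$, and let $Y=\mechWF(Q)$.
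We claim that for every object $j$,
\begin{equation}
\sum_{s\in S}\min\{y_{sj},p_{sj}\}\le\sum_{s\in S}\min\{x_{sj},p_{sj}\}. \label{eq:coalition}
\end{equation}
This holds term by term unless some $i\in S$ has $x_{ij}<\min\{y_{ij},p_{ij}\}$.
In that case, \eqref{eq:wf} for $Y$ and Lemma~\ref{lem:column} for $X$ give
\[
y_{rj}\ge\min\{p_{rj},y_{ij}\}\ge\min\{p_{rj},x_{ij}\}=x_{rj}\qquad(r\notin S).
\]
Hence $\sum_{s\in S}y_{sj}\le\sum_{s\in S}x_{sj}$, and \eqref{eq:coalition} follows because $x_{sj}\le p_{sj}$ for all $s$ by Lemma~\ref{lem:column}.
Summing \eqref{eq:coalition} over $j$ shows that the coalition's total utility does not increase, so no member gains unless another loses.
\end{proof}

Since $X$ attains the lower bound in every column, the first paragraph of the proof also recovers the criterion of \citet[Lemma~1]{KSSY26}: an allocation lies in $\cU(P)$ if and only if all its columns are one-sided.
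We will use this only in Section~\ref{sec:compare} and Appendix~\ref{app:tight}.

\section{Properties of the QP Mechanism}
\label{sec:qp}

We now come to the main result.

\begin{theorem}\label{thm:qp}
QP satisfies utilitarian-optimality, envy-freeness, and strategyproofness.
\end{theorem}

The first property is built into the mechanism.
The other two are Propositions~\ref{prop:ef} and~\ref{prop:sp}.

\subsection{An Exchange Lemma}

If an agent prefers $Y$ to $X$, then there is a step from $X$ toward $Y$ in which every change to her bundle is an improvement.

\begin{lemma}\label{lem:exchange}
Let $X,Y\in\cB$, $i\in N$, and $\bm p_i\in\Delta$ satisfy $\|\bm y_i-\bm p_i\|_1<\|\bm x_i-\bm p_i\|_1$.
Then there is a nonzero matrix $E$, with all row and column sums zero, such that
\begin{itemize}
\item[(a)] $X+E$ lies between $X$ and $Y$, and
\item[(b)] $\|\bm x_i+\bm e_i-\bm p_i\|_1=\|\bm x_i-\bm p_i\|_1-\|\bm e_i\|_1$.
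\end{itemize}
\end{lemma}

\begin{proof}
We walk from $X$ to $Y$ one cycle at a time.
Given the current allocation $Z\ne Y$, draw an arc $r\to j$ if $z_{rj}<y_{rj}$, and an arc $j\to r$ if $z_{rj}>y_{rj}$.
As $Z$ and $Y$ have the same row and column sums, every vertex with an incoming arc has an outgoing arc, so there is a simple directed cycle.
Let $V$ be the matrix with $v_{rj}=1$ if $r\to j$ is on the cycle, $v_{rj}=-1$ if $j\to r$ is on the cycle, and $v_{rj}=0$ otherwise.
Its row and column sums are zero.
Replace $Z$ by $Z+\delta V$, where $\delta>0$ is the least value of $|y_{rj}-z_{rj}|$ on the cycle.
Entries move only toward their values in $Y$, and at least one more entry arrives in each step, so the walk reaches $Y$.

Some step $Z\to Z+\delta V$ of this walk strictly lowers the disutility of agent $i$.
In row $i$, this step raises one entry $z_{ij}$ and lowers one entry $z_{ik}$, each by $\delta$.
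We must have $z_{ij}<p_{ij}$ and $z_{ik}>p_{ik}$, since otherwise one of the two changes would cost her $\delta$ and the other would save her at most~$\delta$.
Because entries move monotonically,
\[
x_{ij}\le z_{ij}<p_{ij}\qquad\text{and}\qquad x_{ik}\ge z_{ik}>p_{ik}.
\]
Let $E\coloneqq\varepsilon V$ with $\varepsilon\coloneqq\min\{\delta,\ p_{ij}-x_{ij},\ x_{ik}-p_{ik}\}>0$.
On the cycle, the entries of $Y-X$ have the signs of $V$ and absolute value at least $\delta$, which gives (a).
Adding $\bm e_i$ to $\bm x_i$ brings two entries closer to their targets by $\varepsilon$ each and changes nothing else, which gives (b).
\end{proof}

By (a), the matrix $Y-E$ also lies between $X$ and $Y$.
In particular, $X+E$ and $Y-E$ are allocations.

\subsection{Envy-Freeness}

\begin{proposition}\label{prop:ef}
No agent envies another under $\mechQP$.
\end{proposition}

\begin{proof}
Suppose that $i$ envies $r$ in $X=\mechQP(P)$.
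Let $Y$ be $X$ with rows $i$ and $r$ interchanged, and take $E$ from Lemma~\ref{lem:exchange}.
By (a), $E$ vanishes outside these two rows, so $\bm e_r=-\bm e_i$.
In passing to $X+E$, the disutility of $i$ falls by $\|\bm e_i\|_1$ by (b), and that of $r$ rises by at most $\|\bm e_i\|_1$.
Hence $X+E\in\cU(P)$.
Each $x_{ij}+e_{ij}$ lies between $x_{ij}$ and $x_{rj}$, so \eqref{eq:convex} with $f(t)=t^2$ gives $\|X+E\|_2^2\le\|X\|_2^2$.
As $E\neq0$, this contradicts the uniqueness of the minimizer.
\end{proof}

\subsection{Strategyproofness}

\begin{proposition}\label{prop:sp}
No agent can gain by misreporting under $\mechQP$.
\end{proposition}

\begin{proof}
Let $X=\mechQP(P)$ and $Y=\mechQP(Q)$, where $Q=(\bm q_i,\bm p_{-i})$.
Suppose that $\|\bm y_i-\bm p_i\|_1<\|\bm x_i-\bm p_i\|_1$, and take $E$ from Lemma~\ref{lem:exchange}.
For $r\ne i$, applying \eqref{eq:convex} with $f(t)=|t-p_{rj}|$ and summing over $j$ gives
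\[
\|\bm x_r+\bm e_r-\bm p_r\|_1+\|\bm y_r-\bm e_r-\bm p_r\|_1\le\|\bm x_r-\bm p_r\|_1+\|\bm y_r-\bm p_r\|_1 .
\]
For agent $i$, property (b) and the triangle inequality give
\[
\|\bm x_i+\bm e_i-\bm p_i\|_1+\|\bm y_i-\bm e_i-\bm q_i\|_1\le\bigl(\|\bm x_i-\bm p_i\|_1-\|\bm e_i\|_1\bigr)+\bigl(\|\bm y_i-\bm q_i\|_1+\|\bm e_i\|_1\bigr).
\]
Adding over all agents, we obtain
\[
C_P(X+E)+C_Q(Y-E)\le C_P(X)+C_Q(Y).
\]
Since $X$ minimizes $C_P$ and $Y$ minimizes $C_Q$, this forces $X+E\in\cU(P)$ and $Y-E\in\cU(Q)$.
As $E\ne0$, the uniqueness of the minimum-norm points yields $\|X+E\|_2^2>\|X\|_2^2$ and $\|Y-E\|_2^2>\|Y\|_2^2$.
However, applying \eqref{eq:convex} with $f(t)=t^2$ to every entry gives
\[
\|X+E\|_2^2+\|Y-E\|_2^2\le\|X\|_2^2+\|Y\|_2^2,
\]
a contradiction.
\end{proof}

This completes the proof of Theorem~\ref{thm:qp}.

\section{Comparing the Mechanisms}
\label{sec:compare}

The \emph{egalitarian overlap welfare} of an allocation is $\EG(X,P)\coloneqq\min_{i\in N}u(\bm x_i,\bm p_i)$.
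\citet{KSSY26} showed by example that QP can beat WF on this measure by a factor of $n/2$.
Their bound in the opposite direction can also be proved without multipliers.

\begin{theorem}\label{thm:two}
Every profile $P$ satisfies $\EG(\mechWF(P),P)\le2\cdot\EG(\mechQP(P),P)$.
\end{theorem}

\begin{proof}
Let $X=\mechQP(P)$ and $W=\mechWF(P)$.
Fix any agent $i$, and let $z\coloneqq u(\bm x_i,\bm p_i)$.
We show that $u(\bm w_i,\bm p_i)\le2z$, for which we may assume that $z<1/2$.
The sets $J\coloneqq\{j\mid x_{ij}<p_{ij}\}$ and $K\coloneqq\{k\mid x_{ik}>p_{ik}\}$ are then nonempty, and
\begin{equation}
\sum_{j\in J}x_{ij}\le z<1-z=\sum_{k\in K}(x_{ik}-p_{ik})\le\sum_{k\in K}x_{ik}. \label{eq:mass}
\end{equation}

We claim that
\begin{equation}
x_{rj}-x_{ij}\le x_{rk}-x_{ik}\qquad\text{whenever } j\in J,\ k\in K,\text{ and } x_{rj}>0. \label{eq:trade}
\end{equation}
This is trivial for $r=i$.
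Otherwise, let $i$ give $r$ a small amount $\varepsilon>0$ of $k$ in return for the same amount of $j$.
The disutility of $i$ falls by $2\varepsilon$ and that of $r$ rises by at most $2\varepsilon$, so the allocation stays in $\cU(P)$.
The change in the squared norm, which is $2\varepsilon(x_{ij}-x_{ik}-x_{rj}+x_{rk})+4\varepsilon^2$, is therefore nonnegative.
Letting $\varepsilon\to0$ proves \eqref{eq:trade}.

For $j\in J$ and $k\in K$, both columns sum to $1$, so some $r$ has $x_{rj}>0$ and $x_{rj}\ge x_{rk}$.
Then \eqref{eq:trade} gives $x_{ij}\ge x_{ik}$.
As this holds for all such $j$ and $k$, \eqref{eq:mass} implies $|J|<|K|$.

Now fix $j\in J$, and choose $r$ to maximize $x_{rj}$.
Column $j$ of $X$ is one-sided, so $x_{sj}\le p_{sj}$ for all $s$.
If $w_{ij}>x_{rj}$, then \eqref{eq:wf} gives $w_{sj}\ge\min\{p_{sj},w_{ij}\}\ge x_{sj}$ for all $s$, while $w_{ij}>x_{ij}$.
This is impossible because both columns sum to $1$.
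Hence $w_{ij}\le x_{rj}$, and summing \eqref{eq:trade} over $k\in K$ yields
\[
|K|\,(w_{ij}-x_{ij})\le\sum_{k\in K}x_{rk}-\sum_{k\in K}x_{ik}\le1-(1-z)=z .
\]
Outside $J$, agent $i$ already has the largest possible overlap in $X$.
Thus $u(\bm w_i,\bm p_i)-z\le|J|\cdot z/|K|\le z$.
\end{proof}

\section{Conclusion and Future Work}

We have derived the fairness and incentive guarantees of QP from one exchange between two allocations.
The tie-breaking objective entered the proofs of Proposition~\ref{prop:ete} and Theorem~\ref{thm:qp} only through its symmetry among agents, inequality~\eqref{eq:convex}, and the uniqueness of its minimizer.
The same proofs therefore apply when $\|X\|_2^2$ is replaced by $\sum_{i,j}g(x_{ij})$ for any continuous, strictly convex $g\colon[0,1]\to\mathbb R$, such as negative entropy.
It would be interesting to know which choices of $g$ give the best guarantees on egalitarian overlap welfare.

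\appendix

\section{The Factor of 2 Is Tight}
\label{app:tight}

This appendix shows that no constant below $2$ works for all $n$ in Theorem~\ref{thm:two}.
It is not needed for any of the proofs above.

\begin{proposition}
For each integer $h\ge2$, there is a profile $P$ with $n=h^3+h^2+1$ such that
\[
\EG(\mechQP(P),P)=\frac{h+1}{2h}\qquad\text{and}\qquad\EG(\mechWF(P),P)\ge\frac{h}{h+1}.
\]
\end{proposition}

\begin{proof}
Take disjoint sets $J$ and $K$ of $h^2$ objects each.
Besides agent $1$, there are $h^2$ \emph{large} agents and $h^3$ \emph{small} agents.
Define a matrix $X$ as follows.
\begin{itemize}
\item Agent $1$ receives $(h+1)/(2h^3)$ of each object in $J$ and $(h-1)/(2h^3)$ of each object in $K$.
\item Each large agent receives $1/h^2$ of each of $h$ objects in $J$, and $(h-1)/h^3$ of each object in~$K$. The objects in $J$ are chosen cyclically, so that each goes to exactly $h$ large agents.
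\item The small agents share the remainder of every object equally.
\end{itemize}
The rows in the first two items sum to $1$.
Together they use $\frac1h+\frac{h+1}{2h^3}<1$ of each object in $J$ and $\frac{h-1}h+\frac{h-1}{2h^3}<1$ of each object in $K$.
The remainders total $h^3$, so $X\in\cB$, and every entry of a small agent is at most $1/h^3$.
Let $\bm p_1$ be uniform on $J$, and let $\bm p_r\coloneqq\bm x_r$ for $r\neq1$.
The total demand for an object is then above $1$ in $J$, below $1$ in $K$, and equal to $1$ elsewhere.

We first show that $X=\mechQP(P)$.
Its columns are one-sided, so $X\in\cU(P)$.
Take any $Y\in\cU(P)$, and let $D\coloneqq Y-X$.
For $r\ne1$, one-sidedness shows that $\bm d_r$ is nonpositive on $J$, nonnegative on $K$, and zero elsewhere; also, its entries sum to zero.
For $j\in J$ and $k\in K$, we have $x_{rj}-x_{rk}\le1/h^3=x_{1j}-x_{1k}$, that is, $x_{rj}-x_{1j}\le x_{rk}-x_{1k}$.
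Hence $\langle\bm x_r-\bm x_1,\bm d_r\rangle\ge0$.
Since $\bm d_1=-\sum_{r\ne1}\bm d_r$, we obtain
\[
\|Y\|_2^2-\|X\|_2^2\ge2\sum_{r\in N}\langle\bm x_r,\bm d_r\rangle=2\sum_{r\ne1}\langle\bm x_r-\bm x_1,\bm d_r\rangle\ge0 .
\]
Thus $X=\mechQP(P)$.
In $X$, agent $1$ has utility $(h+1)/(2h)$, and all other agents have utility $1$.

Under WF, Phase~1 meets every demand outside $J$.
An object $j\in J$ is demanded by agent~$1$, by $h$ large agents, and by the small agents.
At time $t\coloneqq1/(h(h+1))$, the first $h+1$ of these hold at most $1/h$ of it, which is what the large agents hold in $X$, and the small agents hold no more than they do in $X$.
As $x_{1j}>0$, the column is not yet full.
So each agent $r$ receives at least $\min\{p_{rj},t\}\ge\frac h{h+1}\,p_{rj}$ of $j$, where we used $p_{rj}\le1/h^2$.
Every agent therefore has utility at least $h/(h+1)$.
\end{proof}

The ratio of the two welfare values is at least $2h^2/(h+1)^2$, which tends to $2$ as $h\to\infty$.

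\end{document}
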